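\documentclass[reqno]{amsart}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title[Stick-breaking via time reversal]{Stick-breaking stationary laws in multistate promoter models of gene expression via time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Y}{{\mathfrak Y}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\p}[1]{{\mathcal P\left( #1\right)}}
\newcommand{\E}[1]{{\mathbf E\left[ #1\right]}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\MSBMI}{\operatorname{MSBMI}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
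\newtheorem{defi}[theorem]{Definition}

\begin{document}

\begin{abstract}
Lippitt, Sethuraman and Tang showed that the stationary law of the promoter state, mRNA level and protein level in a multistate promoter model is a Poisson mixture directed by a Markovian stick-breaking measure. We give a short proof from textbook facts on Markov chains and Poisson processes. The pieces of the stick are the exponentially discounted lengths of the promoter's sojourns, read backwards from the present. Since this does not require bounded rates, one argument covers both mRNA and protein, without time-inhomogeneous chains or truncated models. Convergence of the truncated models and their moments follows afterwards, with an explicit total variation bound.
\end{abstract}

\maketitle

\section{Introduction}

Genes are often transcribed in bursts, and a standard way to model this is to let the transcription rate depend on a randomly switching `promoter'. The promoter $E$ is a Markov chain with irreducible generator $G$ on a finite set $\X$. While $E=i$, mRNA molecules are made at rate $\beta_i\geq0$, and each of them decays at rate $\delta$. In the extended model, each mRNA molecule also makes proteins at rate $\alpha$, and each protein decays at rate $\gamma$. One asks for the stationary law of $E$ together with the mRNA and protein counts $M$ and $P$.

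The law of $M$ was found for two promoter states in \cite{Peccoud}, and for Dirichlet-type and `refractory' promoters in \cite{Herbach}. Lippitt, Sethuraman and Tang \cite{LST} solved the general problem. Their Theorem 3.7 describes $(E,M)$, and their Theorem 4.3 describes $(E,M,P)$, as Poisson mixtures over `Markovian stick-breaking' measures.

Theirs is the only proof of these statements that we know. For mRNA, it links three earlier theorems. The Poisson representation of \cite{Herbach} leads to a piecewise deterministic process. By \cite{BC}, the stationary law of that process is the limiting occupation law of a time-inhomogeneous Markov chain. By \cite{DLS}, that limit has a stick-breaking form. For protein, the pair $(E,M)$ acts as a promoter with unbounded rates, to which these theorems do not apply. So in \cite{LST} the mRNA level is capped, the stick-breaking measure is rewritten by the `clumping' theorem of \cite{DLS}, and the cap is removed by a tightness argument, existence of the stationary law coming from a separate stability criterion.

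The first aim of this note is to obtain both representations directly, using none of these results. The second is to recover the remaining assertions of \cite[Theorem 4.3]{LST}, which concern the capped models and their moments.

\medskip

{\it Aim 1.} A molecule made $s$ time units ago is still present with probability $e^{-\delta s}$. Hence, given the promoter's history, $M(0)$ is Poisson with mean $\int_0^\infty e^{-\delta s}\beta_{E(-s)}\,ds$. Cut this integral at the jumps of the reversed chain $E(-s)$. A sojourn of length $\tau$ takes the fraction $1-e^{-\delta\tau}$ of the weight not yet used, and this fraction is a Beta variable because $\tau$ is exponential. This is the stick-breaking. The argument works for any positive recurrent promoter with finite mean production rate (Theorem \ref{main_thm}), and so it may be applied a second time with $(E,M)$ as the promoter.

The ingredients have a history. The pair $(E,M)$ is an infinite-server queue in a random environment \cite{OP}. D'Auria \cite{DAuria} writes its stationary Poisson parameter as an integral over the past and, for finite environments, derives a one-step recursion along the reversed chain in order to compute moments. The same Poisson representation is used for gene expression in \cite{FLR,DB}. For countable environments, \cite{CPW} proves ergodicity and characterizes the mixing law by a stochastic recurrence equation. Integrals along a reversed chain also give the stationary laws of Markov-modulated Ornstein--Uhlenbeck processes \cite{BS}. That exponentiating a Poisson process produces GEM weights is classical \cite{Arratia}. It is used in \cite{GMS} to express, through the Dirichlet process, the stationary position of a trapped particle whose velocities are i.i.d. The works \cite{DAuria} and \cite{GMS} are the closest to our argument. What we add is the identification of the Markovian stick-breaking measure, clumped or not, with a discounted occupation measure (Proposition \ref{stick_prop}), and the resulting proof of the theorems of \cite{LST}.

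\medskip

{\it Aim 2.} The capped models are no longer needed to find the stationary law. To compare them with the full model, we refine the monotone coupling of \cite{LST} by coloring the molecules that the cap would have suppressed. Counting these gives a total variation bound which decays faster than exponentially in the cap, and convergence of moments then follows from Fatou's lemma.

\medskip

Section \ref{def_sect} defines the stick-breaking measures and represents them as integrals. Section \ref{main_sect} proves the general theorem and deduces the mRNA result, with moments in Section \ref{moments_sect}. The protein result, Theorem \ref{protein_thm}, is stated in Section \ref{protein_sect} and proved in Section \ref{proof_sect}. Section \ref{conclusion} is a summary.

\section{Stick-breaking measures as discounted occupation measures}
\label{def_sect}

After fixing notation in Section \ref{notation}, we define the measures in Section \ref{stick_sect} and prove the one identity about them that we need.

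\subsection{Notation and standard facts}
\label{notation}

Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For a finite or countable set $\Y$, let $\Delta_\Y$ be the set of probability vectors on $\Y$, with the $\ell^1$ distance. We write $\e_i$ for the unit mass at $i$, $D(v)$ for the diagonal matrix with diagonal $v$, and $(n)_\ell=n(n-1)\cdots(n-\ell+1)$. Matrix products are ordered from left to right.

Generators need not be bounded. We call a generator $A$ on $\Y$ {\it ergodic} if its chain is irreducible, non-explosive and has a stationary distribution $\mu$. This is equivalent to irreducibility together with positive recurrence \cite[Section 3.5]{Norris}. The adjoint $A^*_{i,j}=\mu_jA_{j,i}/\mu_i$ has the same diagonal as $A$. We use three standard facts.

\begin{enumerate}[$\bullet$]
\item {\it Reversal} \cite[Theorem 3.7.1]{Norris}. If $A$ is ergodic, then so is $A^*$, with the same $\mu$. If $(J(t))_{t\in\R}$ is a stationary chain with generator $A$, then $t\mapsto J(-t)$, made right-continuous, is a stationary chain with generator $A^*$.
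\item {\it Meeting.} Two independent chains with the same ergodic generator meet almost surely, from any initial states. Indeed, the pair is an ergodic chain, with stationary distribution $\mu\otimes\mu$, and so it visits the diagonal.
\item {\it Thinning} \cite[Chapter 5]{Kingman}. If each point $t$ of a Poisson process of intensity $\lambda(t)\,dt$ is kept independently with probability $q(t)$, then the number of points kept is $\Poi\big(\int q(t)\lambda(t)\,dt\big)$.
\end{enumerate}

\subsection{Stick-breaking measures, clumped and unclumped}
\label{stick_sect}

The following definition contains both constructions used in \cite{LST}.

\begin{defi}[cf. \cite{DLS,LST}]\label{stick_def}
Let $H$ be an ergodic generator on $\Y$ with stationary distribution $\mu$. Choose numbers $\theta_i>0$ with $\theta_i\geq -H_{i,i}$ for $i\in\Y$. Let $\T=(T_j)_{j\geq1}$ be a Markov chain with $T_1\sim\mu$ and kernel $Q=I+D(\theta)^{-1}H$. Given $\T$, let $Z_j\sim\Beta(1,\theta_{T_j})$, $j\geq 1$, be independent. Put
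$$R_j=Z_j\prod_{k<j}(1-Z_k)\qquad\text{and}\qquad \nu=\sum_{j\geq1}R_j\e_{T_j}.$$
The law of $(T_1,\nu)$ is denoted $\MSBMI(H)$.
\end{defi}

When $H$ is bounded, one may take $\theta$ constant. Then $(R_j)$ is a GEM$(\theta)$ sequence independent of the stationary chain $\T$, which is \cite[Definition 2.2]{LST}. When $|\Y|\geq2$, one may take $\theta_i=-H_{i,i}$, whether or not $H$ is bounded. Then $Q_{i,k}=\one(i\neq k)H_{i,k}/(-H_{i,i})$, which is the {\it clumped} construction.

\begin{prop}\label{stick_prop}
Let $W$ be a stationary chain with ergodic generator $H$. For every choice of $\theta$ in Definition \ref{stick_def},
$$(T_1,\nu)\ \stackrel d=\ \Big(W(0),\ \int_0^\infty e^{-s}\,\e_{W(s)}\,ds\Big).$$
In particular, $\nu\in\Delta_\Y$ almost surely, and $\MSBMI(H)$ does not depend on $\theta$.
\end{prop}

\begin{proof}
Let $\tau_j=-\log(1-Z_j)$, $s_0=0$ and $s_j=\tau_1+\cdots+\tau_j$. Given $\T$, the $\tau_j$ are independent exponential variables with rates $\theta_{T_j}$. So the process equal to $T_j$ on $[s_{j-1},s_j)$ starts from $\mu$ and jumps from $i$ to $k\neq i$ at rate $\theta_iQ_{i,k}=H_{i,k}$. This is the usual construction of a chain with generator $H$, allowing jumps from a state to itself, and $s_j\to\infty$ as there is no explosion. We may therefore take $W$ to be this process. Then $W(0)=T_1$, and
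$$\int_{s_{j-1}}^{s_j}e^{-s}\,ds=(1-e^{-\tau_j})\prod_{k<j}e^{-\tau_k}=R_j.$$
Multiply by $\e_{T_j}$ and sum over $j$.
\end{proof}

\section{Time reversal and the multistate mRNA promoter process}
\label{main_sect}

With the protein model in mind, we allow the promoter to have countably many states and unbounded rates.

\begin{defi}[Promoter process]\label{process_def}
Let $A$ be an ergodic generator on $\Y$ with stationary distribution $\mu$, and let $b\in[0,\infty)^\Y$ and $\kappa>0$. The $(A,b,\kappa)$-process is the triple $(J(t),N(t),X(t))$ in $\Y\times\N_0\times\Delta_\Y$, where $(J(t),N(t))$ is the Markov chain with transitions
$$(i,n)\rightarrow\left\{\begin{array}{lll}
(j,n)&\text{at rate }A_{i,j},& j\neq i,\\
(i,n+1)&\text{at rate }b_i,\\
(i,n-1)&\text{at rate }\kappa n,
\end{array}\right.$$
and $X(t)$ solves $\frac{d}{dt}X(t)=\kappa\big[\e_{J(t)}-X(t)\big]$.
\end{defi}

Equivalently, $J$ runs on its own, molecules are born at rate $b_{J(t)}$ and have independent exponential lifetimes of rate $\kappa$, and $N(t)$ counts those alive. There is no explosion: in bounded time $J$ visits finitely many states, so finitely many molecules are born.

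\begin{theorem}\label{main_thm}
Suppose $\mu\cdot b<\infty$. From any initial condition, the $(A,b,\kappa)$-process converges in distribution to its unique stationary law, which is that of $(J,N,X)$ where
$$(J,X)\sim\MSBMI(A^*/\kappa)\qquad\text{and}\qquad N\,\big|\,J,X\ \sim\ \Poi(\kappa^{-1}b\cdot X).$$
\end{theorem}

\begin{proof}
{\it Step 1: Start in the infinite past.} Let $(J(t))_{t\in\R}$ be a stationary chain with generator $A$. Given its path $J(\cdot)$, let molecules be born at the points of a Poisson process on $\R$ of intensity $b_{J(t)}\,dt$, with independent exponential lifetimes of rate $\kappa$. Let $N(t)$ be the number alive at time $t$, and set
$$X(t)=\int_0^\infty\kappa e^{-\kappa s}\,\e_{J(t-s)}\,ds.$$
A molecule born at time $t-s$ is alive at time $t$ with probability $e^{-\kappa s}$. By thinning,
\begin{equation}\label{poisson}
N(t)\,\big|\,J(\cdot)\ \sim\ \Poi\Big(\int_0^\infty e^{-\kappa s}\,b_{J(t-s)}\,ds\Big)=\Poi\big(\kappa^{-1}b\cdot X(t)\big).
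\end{equation}
The parameter has mean $\mu\cdot b/\kappa<\infty$, so $N(t)$ is finite. The function $X$ solves the required differential equation. Births and deaths up to time $t$ depend on $J$ only through its past, and lifetimes are memoryless, so the triple evolves as in Definition \ref{process_def}. It is stationary, since the construction is invariant under time shifts.

{\it Step 2: Look backwards.} By reversal, $W(s)=J(-s/\kappa)$ is a stationary chain with generator $A^*/\kappa$. We have $J(0)=W(0)$ and $X(0)=\int_0^\infty e^{-s}\e_{W(s)}\,ds$. Hence $(J(0),X(0))\sim\MSBMI(A^*/\kappa)$ by Proposition \ref{stick_prop}. With \eqref{poisson}, this shows that the stated law is stationary.

{\it Step 3: Forget the initial condition.} We use Doeblin's coupling. Start a second copy $(J',N',X')$ at time $0$ from any initial condition, and run it independently until the first time $\sigma<\infty$ at which $J'$ meets $J$. From then on, let $J'=J$ and give both copies the same new molecules. Once the finitely many molecules alive at time $\sigma$ have died, $N'=N$. Also, for $t\geq\sigma$,
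$$X'(t)-X(t)=e^{-\kappa(t-\sigma)}\big(X'(\sigma)-X(\sigma)\big)\rightarrow0.$$
So the second copy converges in distribution to the law of the stationary one. Uniqueness follows.
\end{proof}

The multistate mRNA promoter process $(E(t),M(t),X(t))$ is the $(G,\beta,\delta)$-process. An irreducible generator on a finite set is ergodic, so we have the following special case.

\begin{cor}[Theorem 3.7 of \cite{LST}]\label{mrna_cor}
Let $G$ be an irreducible generator on a finite set $\X$, and let $\beta\in[0,\infty)^\X$ and $\delta>0$. From any initial condition, $(E(t),M(t),X(t))\xrightarrow{d}(E,M,X)$, where
$$(E,X)\sim\MSBMI(G^*/\delta)\qquad\text{and}\qquad M\,\big|\,E,X\ \sim\ \Poi(\delta^{-1}\beta\cdot X).$$
The law $\pi_1$ of $(E,M)$ is the unique stationary distribution of $(E(t),M(t))$.
\end{cor}

\subsection{Moments of the promoter process}
\label{moments_sect}

The next formula is known \cite{OP,Herbach,LST}. Since the statement of the protein theorem refers to it, we derive it from \eqref{poisson} by Kac's method of ordering the times in a multiple integral.

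\begin{cor}\label{moment_cor}
In Theorem \ref{main_thm}, suppose $\Y$ is finite. For $\ell\in\N_0$ and $i\in\Y$,
$$\E{(N)_\ell\,\one(J=i)}=\mu^T\left[\prod_{r=1}^\ell D(b/\kappa)\big(I-A/(r\kappa)\big)^{-1}\right]\e_i.$$
\end{cor}

\begin{proof}
The $\ell$th factorial moment of $\Poi(\lambda)$ is $\lambda^\ell$. So by \eqref{poisson},
$$\E{(N(0))_\ell\,\big|\,J(\cdot)}=\ell!\int_{t_1<\cdots<t_\ell<0}\ \prod_{r=1}^\ell e^{\kappa t_r}b_{J(t_r)}\,dt_1\cdots dt_\ell.$$
Change variables to $u_r=t_{r+1}-t_r$, where $t_{\ell+1}=0$, so that $\sum_rt_r=-\sum_r ru_r$. By the Markov property, the left side in the statement equals
$$\ell!\ \mu^T\left[\prod_{r=1}^\ell D(b)\int_0^\infty e^{-r\kappa u}e^{uA}\,du\right]\e_i,$$
and the $r$th integral is $(r\kappa)^{-1}(I-A/(r\kappa))^{-1}$.
\end{proof}

\section{The joint mRNA-protein process}
\label{protein_sect}

We now add proteins. Fix $G,\beta,\delta$ as in Corollary \ref{mrna_cor}, and $\alpha,\gamma>0$. We assume $\beta\neq0$, since otherwise all molecules die out and $M=P=0$ in stationarity, with or without a cap.

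\begin{defi}[Joint process, cf. \cite{LST}]
For $c\in\N\cup\{\infty\}$, let $\Y^c=\{(i,m)\in\X\times\N_0: m\leq c\}$. The joint process with cap $c$ is the Markov chain $(E(t),M^c(t),P^c(t))$ on $\Y^c\times\N_0$ with transitions
$$(i,m,p)\rightarrow\left\{\begin{array}{lll}
(j,m,p)&\text{at rate }G_{i,j},&j\neq i,\\
(i,m+1,p)&\text{at rate }\beta_i\one(m<c),\\
(i,m-1,p)&\text{at rate }\delta m,\\
(i,m,p+1)&\text{at rate }\alpha m,\\
(i,m,p-1)&\text{at rate }\gamma p.
\end{array}\right.$$
The generator of the chain $(E(t),M^c(t))$ on $\Y^c$ is denoted $\tilde G^c$.
\end{defi}

The model of interest is the unbounded one, $c=\infty$, for which we drop the superscript on $M$ and $P$. Let $\m$ and $\m^k$ be the vectors on $\Y^c$ whose $(i,m)$ entries are $m$ and $m^k$, and put
$$\rho=\max_i\beta_i/\delta,\qquad \varepsilon_c=\p{\Poi(\rho)\geq c}\leq\rho^c/c!.$$
The following is Theorem 4.3 of \cite{LST}, with the addition of the explicit bound in (b).

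\begin{theorem}\label{protein_thm}
For each $c\in\N\cup\{\infty\}$, the generator $\tilde G^c$ is ergodic. Call its stationary distribution $\pi_1^c$, so that $\pi_1^\infty=\pi_1$ is given by Corollary \ref{mrna_cor}. The joint process has a unique stationary distribution $\pi_2^c$, with the following properties.
\begin{enumerate}[\rm(a)]
\item Let $\T$ be a Markov chain on $\Y^c$ with $T_1\sim\pi_1^c$ and kernel
$$K_{x,y}=\one(x\neq y)\,\frac{\tilde G^{c,*}_{x,y}}{-\tilde G^{c,*}_{x,x}}.$$
Given $\T$, let $Z_j\sim\Beta(1,-\tilde G^c_{T_j,T_j}/\gamma)$ be independent. Put $R_j=Z_j\prod_{k<j}(1-Z_k)$ and $X=\sum_jR_j\e_{T_j}$. Then $X\in\Delta_{\Y^c}$ almost surely. If $(E,M^c)=T_1$ and
$$P^c\,\big|\,\T,{\bf R}\ \sim\ \Poi\Big(\frac\alpha\gamma\sum_{(i,m)}m\,X_{(i,m)}\Big),$$
then $(E,M^c,P^c)\sim\pi_2^c$.
\item As $c\to\infty$, $\pi_2^c$ converges to $\pi_2^\infty$. More precisely,
$$\sup_B\big|\pi_2^c(B)-\pi_2^\infty(B)\big|\leq(1+\alpha/\gamma)\,\rho\,\varepsilon_c.$$
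\item For $k,\ell\in\N_0$, we have $\E{M^kP^\ell}=\lim_{c\to\infty}\E{(M^c)^k(P^c)^\ell}<\infty$. For finite $c$, the joint moments are determined by
\begin{equation}\label{joint_moments}
\E{(M^c)^k(P^c)_\ell}=(\pi_1^c)^T\left[\prod_{r=1}^\ell D(\alpha\m/\gamma)\big(I-\tilde G^c/(r\gamma)\big)^{-1}\right]\m^k.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Colored molecules and proof of Theorem \ref{protein_thm}}
\label{proof_sect}

{\it Stationarity and part (a).} Since $\beta\neq0$, each $\tilde G^c$ is irreducible. For finite $c$ it is therefore ergodic. For $c=\infty$ the chain is non-explosive and has the stationary distribution $\pi_1$, so it is ergodic too. Moreover $\pi_1\cdot\m\leq\rho<\infty$ by Corollary \ref{mrna_cor}. Thus, for every $c$, Theorem \ref{main_thm} applies with
\begin{equation}\label{second_use}
J=(E,M^c),\qquad N=P^c,\qquad (A,b,\kappa)=(\tilde G^c,\alpha\m,\gamma).
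\end{equation}
It shows that the joint process converges from any initial state to a unique stationary law $\pi_2^c$. Part (a) is the description of this law with the clumped choice $\theta_x=-\tilde G^c_{x,x}/\gamma$ in Definition \ref{stick_def}.

\medskip

{\it Part (b).} Start the unbounded process with no molecules, and let each living mRNA make proteins at rate $\alpha$. Color an mRNA red if it is born while $c$ uncolored mRNAs are alive, and color red all the proteins it makes. The numbers $M^c(t)\leq M(t)$ and $P^c(t)\leq P(t)$ of uncolored molecules, together with $E(t)$, form the joint process with cap $c$.

By thinning, $M(s)$ given the promoter path is Poisson with parameter at most $\rho$, so $\p{M(s)\geq c}\leq\varepsilon_c$. Red mRNAs are born at rate $\beta_{E(s)}\one(M^c(s)=c)$, whose mean is therefore at most $\delta\rho\varepsilon_c$. A molecule's lifetime is independent of the history up to its birth, which decides its color. Hence, for all $t\geq 0$,
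\begin{align*}
\E{M(t)-M^c(t)}&\leq\int_0^te^{-\delta(t-s)}\,\delta\rho\varepsilon_c\,ds\leq\rho\varepsilon_c,\\
\E{P(t)-P^c(t)}&=\int_0^te^{-\gamma(t-s)}\,\alpha\,\E{M(s)-M^c(s)}ds\leq(\alpha/\gamma)\rho\varepsilon_c.
\end{align*}
The two processes differ at time $t$ only if a red molecule is alive, and this has probability at most $(1+\alpha/\gamma)\rho\varepsilon_c$. Let $t\to\infty$.

\medskip

{\it Part (c).} Let $f(m,p)=m^kp^\ell$. In the coupling above, $f(M^c(t),P^c(t))\wedge n\leq f(M(t),P(t))\wedge n$ for each $n$. Taking expectations, and letting $t\to\infty$ and then $n\to\infty$, gives $\pi_2^c(f)\leq\pi_2^\infty(f)$. By (b) and Fatou's lemma, $\liminf_c\pi_2^c(f)\geq\pi_2^\infty(f)$. So the moments converge.

The limit is finite. Indeed, $M$ is stochastically dominated by $\Poi(\rho)$, and by \eqref{poisson} and Jensen's inequality,
$$\E{(P)_\ell}=\E{\Big(\frac\alpha\gamma\int_0^\infty\gamma e^{-\gamma s}M(-s)\,ds\Big)^\ell}\leq(\alpha/\gamma)^\ell\,\E{M^\ell}<\infty.$$
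Thus $M$ and $P$ have moments of all orders. Finally, \eqref{joint_moments} is Corollary \ref{moment_cor} for the process \eqref{second_use}, multiplied by $m^k$ and summed over $(i,m)$. Powers of $P^c$ are linear combinations of falling factorials, so \eqref{joint_moments} gives all the joint moments. \qed

\section{Summary and conclusion}
\label{conclusion}

Each part of the stick-breaking formula of \cite{LST} has a meaning in terms of the cell's past. The atoms $T_j$ are the states the promoter has visited, most recent first, which is why the adjoint generator appears. The variable $Z_j$ is the chance that a molecule present at the start of the corresponding sojourn decays before its end. The clumped and unclumped constructions cut the same path in two different ways.

When $b\neq0$, the pair $(J,N)$ in Theorem \ref{main_thm} is again an ergodic chain, and $N$ has finite mean. The theorem can therefore be iterated along a linear cascade of any length. It does not cover feedback, since Step 1 requires the promoter to evolve independently of its products.

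\end{document}
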